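\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{boldclaim}{Claim}
\newtheorem{corol}{Corollary}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}

\title{Feedback Arc Sets in Perturbed Tournaments Faster than $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A dynamic program from 1964 finds a minimum feedback arc set of an $n$-vertex tournament in $O^*(2^n)$ time, and no algorithm with a smaller base is known.
We lower the base for every tournament in which a small fraction of the arcs has been reversed at random.

Our combinatorial result is that, after such a perturbation, only an exponentially small fraction of all vertex sets can begin a nearly optimal ranking.

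Our algorithmic result is a deterministic procedure that lists these sets without visiting all $2^n$ subsets.
Together they give an algorithm that is always exact and takes expected time $2^{(1-\Omega(p/\log(1/p)))n}$ when each arc is reversed with probability $p$.
The result extends to dense weighted digraphs.
Without any perturbation, we beat the base $2$ with additive error $\eta n^{3/2}$, for every $\eta>0$.
The exact problem remains open in the worst case.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
A feedback arc set (FAS) of a directed graph is a set of arcs that meets every directed cycle.
The arcs that point backwards in a ranking of the vertices form a FAS, and every minimum FAS arises in this way.
Suppose that the vertices of a tournament are candidates and that its arcs record majority decisions.
Then the rankings with the fewest backward arcs are the \emph{Slater rankings}, and their first vertices are the \emph{Slater winners}~\cite{Slater}.
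Weighting the arcs by their margins gives Kemeny's rule~\cite{Kemeny}.
Finding a minimum FAS is NP-hard in tournaments~\cite{Alon,CTY}.

Gaspers and Mnich~\cite{GM} solved the vertex version of the problem in $O(1.6740^n)$ time, by bounding the number of minimal feedback vertex sets of a tournament and then listing them; see \cite{MT,FGLS} for improvements.
Listing minimal solutions is hopeless for the arc version.
The minimal FASs of a tournament correspond to its Hamiltonian paths, of which there are $n!/2^{n-1}$ on average.
We keep the plan of bounding and listing, and apply it to different objects.

\paragraph{Extremal Combinatorics.}
The \emph{value} of a ranking is its number of forward arcs minus its number of backward arcs.
Call a vertex set \emph{$\Delta$-good} if it is a prefix of a ranking whose value is within $\Delta$ of the optimum, and let $N(\Delta)$ count these sets.
Take any tournament and reverse each arc independently with probability $p$, where $n^{-1/5}\le p\le 1/2$.
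We prove that, for an absolute constant $c>0$ and large $n$,
\[
  N\bigl(c\sqrt{p}\,n^{3/2}\bigr)\le 2^{(1-c)n}
  \qquad\text{with probability at least } 1-2^{-cn} .
\]
The exponent $3/2$ is best possible.
The optimal value is $\Omega(n^{3/2})$ in every tournament~\cite{Spencer71} and $O(n^{3/2})$ in almost every tournament~\cite{Spencer80,Vega}, and in the latter case all $2^n$ sets are $O(n^{3/2})$-good.
The proof follows the principle of Aizenman and Wehr~\cite{AW} that random fields destroy ties between very different optimal states.
We implement it with a standard second moment bound for a likelihood ratio.

\paragraph{Enumeration.}
Few good sets are of no use unless we can find them, and the obvious test for goodness needs the whole table of the dynamic program.
We set aside $r$ vertices and compute far fewer than $2^r$ ways of inserting them, one of which is nearly right for each ranking of the other vertices.
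For each of these we solve a problem with only $2^{n-r}$ states.
The approximate answers show which states an exact computation has to visit.

Placing vertices according to a guessed sample is the method behind approximation schemes for dense problems~\cite{AKK,GGR,FK}.
Recording the position of a sampled vertex takes $\log n$ bits, which is too much here.
We therefore sample at several resolutions, in the manner of Dudley's chaining~\cite{Dudley}.
Dynamic programming over a restricted family of prefixes was used for tournaments with a small FAS in \cite{Feige,KS,FP}.

\paragraph{Exact Algorithms.}
Lawler~\cite{Lawler} computed a minimum FAS in $O^*(2^n)$ time; see \cite{BFKKT} for related ordering problems.
If a tournament has a FAS of size $k$, then time $O^*(2^{O(\sqrt k)})$ suffices~\cite{Feige,KS}.
This beats $2^n$ only when $k$ is a small fraction of the arcs, whereas in a typical tournament the fraction is close to one half.
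The recent subexponential algorithms for satisfiability have been applied to ordering problems~\cite{Ordering,Ring}.
The exact bound for FAS in~\cite{Ring} is subexponential in the number of vertices plus arcs, which does not help in tournaments.

We work in the setting of smoothed analysis~\cite{ST}.
If the tournament is transitive before the perturbation and $p<1/2$ is fixed, then Braverman and Mossel~\cite{BM} find an optimal ranking in polynomial time, with high probability.
For general instances, Xia and Zheng~\cite{XZ} prove smoothed hardness in a model that perturbs the votes.
Kutzkov~\cite{Kutzkov} obtains exponential savings in polynomial space for some semirandom instances of Max 2-SAT.

Our algorithm always returns a minimum FAS, and on the perturbation of \emph{any} tournament its expected running time is
\[
  O^*\bigl(2^{(1-cp/\log(1/p))\,n}\bigr) .
\]
To our knowledge, no base below $2$ had been established even for uniformly random tournaments, which is the case $p=1/2$.
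The algorithm also finds all Slater winners, and it applies to bipartite tournaments and all other dense digraphs.
Our constant $c$ is very small.
We do not obtain a base below $2$ for the exact problem in the worst case.
There we obtain it for approximating the optimal value of a tournament within any fixed relative error.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes the notation and the model.
Section~\ref{sec:upperbound} bounds the number of good sets.
Section~\ref{sec:plans} constructs the short list of insertions, and Section~\ref{sec:enumeration} uses it to enumerate the good sets.
Corollary~\ref{cor:main} is the main result.

\section{Preliminaries}
\label{sec:preliminaries}
Let $V$ be a set of $n$ vertices.
Logarithms have base $2$, and $O^*$ hides factors polynomial in the input size.
We assume throughout that $n$ is sufficiently large.

A \emph{weighting} is a map $w:V\times V\to[-1,1]$ with rational values and $w(u,v)=-w(v,u)$.
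We write $w(S,v)=\sum_{u\in S}w(u,v)$.
A \emph{ranking} of a set $U\subseteq V$ is a bijection $\pi:U\to\{1,\dots,|U|\}$.
Its \emph{prefixes} are the sets $\{u\mid\pi(u)\le i\}$ for $0\le i\le|U|$, and its \emph{value} is
\[
  F_w(\pi)=\sum_{\pi(u)<\pi(v)}w(u,v) .
\]
Let $\opt(w)$ be the largest value of a ranking of $V$.
A set is \emph{$\Delta$-good} if it is a prefix of a ranking of $V$ with value at least $\opt(w)-\Delta$.
The number of $\Delta$-good sets is $N_w(\Delta)$.

A digraph with arc weights $a(u,v)\in[0,1]$, where absent arcs have weight $0$, defines the weighting $w(u,v)=a(u,v)-a(v,u)$.
If $A$ is the total arc weight, then the backward arcs of $\pi$ have weight $(A-F_w(\pi))/2$.
So optimal rankings yield the FASs of minimum weight.

Join each $S\subseteq V$ to $S\cup\{v\}$, for $v\notin S$, by a step of length $w(S,v)$.
Rankings of $V$ correspond to paths from $\emptyset$ to $V$, and values to lengths.
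Given a family $\mathcal F$ of subsets, a forward and a backward pass find, for all $S\in\mathcal F$, a longest such path that visits $S$ and stays in $\mathcal F$.
This takes $O^*(|\mathcal F|)$ time.
We call it \emph{the dynamic program on $\mathcal F$}.

Fix $0<\gamma\le1/2$, and let $n^{-1/10}\le\sigma\le1$.
A random weighting, with weights of polynomial bit length, is \emph{$(\gamma,\sigma)$-noisy} if the weights of distinct unordered pairs are independent and their variances $\nu_{uv}$ satisfy
\[
  \nu_{uv}\le\sigma^2\quad\text{for all }u,v,
  \qquad\text{and}\qquad
  \sum_{\{u,v\}}\nu_{uv}\ge\gamma\sigma^2n^2 .
\]
The means are arbitrary.
For example, take an oriented graph with at least $\gamma n^2$ arcs and reverse each arc independently with probability $p\in[n^{-1/5},1/2]$.
The result is $(\gamma,\sigma)$-noisy with $\sigma^2=4p(1-p)$.
For tournaments we may take $\gamma=1/4$.

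We use one concentration inequality.

\begin{lemma}[\cite{Freedman}]
\label{lem:freedman}
Let $y_1,\dots,y_m$ be independent real random variables, each confined to an interval of length $b$, whose variances sum to at most $\nu$.
Let $f(y_1,\dots,y_m)$ be $1$-Lipschitz in each argument.
For $t\ge 0$, each of the events $f\ge\E f+t$ and $f\le\E f-t$ has probability at most $\exp(-t^2/(2\nu+bt))$.
\end{lemma}

This is Freedman's inequality for the martingale $\E[f\mid y_1,\dots,y_i]$.
Its $i$th term is $1$-Lipschitz in $y_i$, so its $i$th increment is bounded by $b$ and has conditional variance at most the variance of $y_i$.

\section{Upper Bound on the Number of Good Sets}
\label{sec:upperbound}
Let $w$ be $(\gamma,\sigma)$-noisy, with mean $\bar w$, and set
\[
  t=2^{-10}\gamma^2\sigma n^{3/2},\qquad
  \beta=2^{-13}\gamma^2,\qquad
  a=2^{-23}\gamma^4n,\qquad
  \lambda=\frac{\gamma}{32\sigma\sqrt n} .
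\]
Call $w$ \emph{flat} if $N_w(t)>2^ne^{-\beta n}$.
We show that flat weightings are exponentially unlikely.
The idea is to bias the weights slightly in favor of a random set $X$.
If $w$ is flat, then some nearly optimal ranking has a prefix close to $X$, and the bias raises the optimum noticeably.
However, as $X$ is random, the bias changes the distribution of the weights too little for that.

For $X\subseteq V$ let $s^X_{uv}=\mathbf 1_X(u)-\mathbf 1_X(v)$, and define
\[
  Z_X(w)=\prod_{\{u,v\}}\Bigl(1+\lambda s^X_{uv}\bigl(w(u,v)-\bar w(u,v)\bigr)\Bigr) .
\]
Each factor is symmetric in $u$ and $v$, is positive because $\lambda<1/2$, and has mean $1$.
So $Z_X$ is a probability density with respect to the law of $w$.
Under this density the pairs are still independent.
The mean of the weight of $(u,v)$ is shifted by $\lambda s^X_{uv}\nu_{uv}$, and its law changes in total variation by at most
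$\frac\lambda2\E|w(u,v)-\bar w(u,v)|\le\lambda\sigma/2$.

Choose $X$ uniformly among all subsets of $V$.
Given $X$, draw $w$ from its original law and $w'$ from the law with density $Z_X$.
Couple them, independently for each pair, so that $w'(u,v)\ne w(u,v)$ with probability at most $\lambda\sigma/2$.
Note that $w$ and $X$ are independent.
For a fixed ranking $\pi$, the expectation of $F_{w'}(\pi)-F_w(\pi)$ given $X$ is
\[
  \Gamma(X,\pi)=\lambda\sum_{\pi(u)<\pi(v)}s^X_{uv}\nu_{uv} .
\]

\begin{boldclaim}
\label{cl:uniform}
With probability at least $1-e^{-n}$, every ranking $\pi$ of $V$ satisfies $F_{w'}(\pi)\ge F_w(\pi)+\Gamma(X,\pi)-t$.
\end{boldclaim}
\begin{proof}
Fix $X$ and $\pi$.
The differences $w'(u,v)-w(u,v)$ are independent, lie in $[-2,2]$, and have variance at most $2\lambda\sigma$ each.
Their variances sum to at most $\lambda\sigma n^2\le n^{3/2}$.
As $t\le n^{3/2}$, Lemma~\ref{lem:freedman} shows that the inequality fails for $\pi$ with probability at most $\exp(-t^2/(6n^{3/2}))$.
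Since $\sigma^2\ge n^{-1/5}$, this is $\exp(-\Omega(n^{1.3}))$.
Now sum over the $n!$ rankings.
\end{proof}

\begin{boldclaim}
\label{cl:gain}
Fix a flat $w$.
With probability at least $1/2$ over $X$, there is a ranking $\pi$ with $F_w(\pi)\ge\opt(w)-t$ and $\Gamma(X,\pi)\ge4t$.
\end{boldclaim}
\begin{proof}
Let $d(X)$ be the minimum of $|X\triangle S|$ over all $t$-good sets $S$.
This is a $1$-Lipschitz function of $n$ fair bits, and $\E d\le n$.
By flatness and Lemma~\ref{lem:freedman},
\[
  e^{-\beta n}<\Pr[d=0]\le\exp\bigl(-(\E d)^2/(2n)\bigr) .
\]
Hence $\E d\le n\sqrt{2\beta}=\gamma n/64$.
By Markov's inequality, $d(X)\le\gamma n/16$ with probability at least $3/4$.

Next let $\kappa(X)=\sum_{u\in X,\,v\notin X}\nu_{uv}$, which has mean at least $\gamma\sigma^2n^2/2$.
The events that $X$ separates a pair are pairwise independent, so the variance of $\kappa$ is at most $\sigma^4n^2/8$.
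By Chebyshev's inequality, $\kappa(X)\ge\gamma\sigma^2n^2/4$ with probability at least $1-2/(\gamma n)^2\ge3/4$.

Suppose that both events hold.
Take a $t$-good set $S$ nearest to $X$, and a ranking $\pi$ with prefix $S$ and value at least $\opt(w)-t$.
Only pairs with $u\in X$ and $v\notin X$ contribute to $\Gamma(X,\pi)$.
Such a pair contributes $\lambda\nu_{uv}$ if $u$ precedes $v$, and $-\lambda\nu_{uv}$ otherwise.
The second case requires $u$ or $v$ to lie in $X\triangle S$, so it occurs for at most $n\,d(X)$ pairs.
Therefore
\[
  \Gamma(X,\pi)\ge\lambda\bigl(\kappa(X)-2\sigma^2n\,d(X)\bigr)
  \ge\lambda\gamma\sigma^2n^2/8=4t . \qedhere
\]
\end{proof}

\begin{boldclaim}
\label{cl:hidden}
The probability that $\opt(w')\ge\opt(w)+2t$ is at most $2e^{-a}$.
\end{boldclaim}
\begin{proof}
Let $\mu=\E\opt(w)$.
The function $\opt$ is $1$-Lipschitz in each weight, the variances sum to at most $\sigma^2n^2/2$, and $2t\le\sigma^2n^2$.
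By Lemma~\ref{lem:freedman}, each of the events $\opt(w)\le\mu-t$ and $\opt(w)\ge\mu+t$ has probability at most
\begin{equation}
\label{eq:tails}
  \exp\bigl(-t^2/(2\sigma^2n^2)\bigr)=e^{-4a} .
\end{equation}

The law of $w'$ has density $Z=\E_XZ_X$ with respect to the law of $w$.
If $Y$ is an independent copy of $X$, then
\[
  \E_wZ^2=\E_{X,Y}\prod_{\{u,v\}}\bigl(1+\lambda^2\nu_{uv}s^X_{uv}s^Y_{uv}\bigr)
  \le\E_{X,Y}\exp\Bigl(\lambda^2\sum_{\{u,v\}}\nu_{uv}s^X_{uv}s^Y_{uv}\Bigr) .
\]
Fix $X$ and put $b_u=\sum_v\nu_{uv}s^X_{uv}$.
Then $|b_u|\le\sigma^2n$ and $\sum_ub_u=0$, so the last sum equals $\sum_ub_u(\mathbf 1_Y(u)-1/2)$.
The expectation over $Y$ is thus
\[
  \prod_u\cosh(\lambda^2b_u/2)\le\exp(\lambda^4\sigma^4n^3/8)=e^{a} .
\]
So $\E_wZ^2\le e^a$.
By \eqref{eq:tails} and the Cauchy--Schwarz inequality,
\[
  \Pr[\opt(w')\ge\mu+t]=\E_w\bigl[Z\cdot\mathbf 1_{\opt(w)\ge\mu+t}\bigr]
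  \le\sqrt{e^{a}e^{-4a}}\le e^{-a} .
\]
Finally, $\opt(w')\ge\opt(w)+2t$ implies $\opt(w)\le\mu-t$ or $\opt(w')\ge\mu+t$.
\end{proof}

As $w$ and $X$ are independent, a ranking $\pi$ as in Claim~\ref{cl:gain} exists with probability at least $\frac12\Pr[w\text{ is flat}]$.
If the event of Claim~\ref{cl:uniform} holds as well, then
\[
  \opt(w')\ge F_{w'}(\pi)\ge(\opt(w)-t)+4t-t=\opt(w)+2t .
\]
Claim~\ref{cl:hidden} now gives $\frac12\Pr[w\text{ is flat}]\le e^{-n}+2e^{-a}\le3e^{-a}$.
This proves the following bound.

\begin{theorem}
\label{thm:count}
A $(\gamma,\sigma)$-noisy weighting $w$ satisfies
\[
  N_w\bigl(2^{-10}\gamma^2\sigma n^{3/2}\bigr)\le2^n\exp(-2^{-13}\gamma^2n)
\]
with probability at least $1-6\exp(-2^{-23}\gamma^4n)$.
\end{theorem}

\section{A Short List of Insertion Plans}
\label{sec:plans}
In this section $w$ is an arbitrary weighting.
Choose an integer $k$ with $9\le k\le\frac14\log n$, and set
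\[
  q=2^{-k},\qquad h=kq,\qquad r=\lceil16hn\rceil,\qquad
  D=\bigl\lceil8000\,r\sqrt{n/q}\,\bigr\rceil .
\]
Then
\begin{equation}
\label{eq:parameters}
  r\le17hn\le n/2\qquad\text{and}\qquad D\le2^{18}k2^{-k/2}n^{3/2} .
\end{equation}
Let $R$ be any set of $r$ vertices, let $U=V\setminus R$, and let $m=|U|$.

A \emph{plan} $P=(\rho,g)$ consists of a ranking $\rho$ of $R$ and a map $g:R\to\{0,\dots,m\}$ that is non-decreasing along $\rho$.
For a ranking $\tau$ of $U$, let $\tau\oplus P$ be the ranking of $V$ that induces $\tau$ and $\rho$ and in which each $v\in R$ is preceded by exactly $g(v)$ vertices of $U$.
Every ranking of $V$ has this form.

A \emph{table} is a map $c:R\times\{0,\dots,m\}\to\mathbb Q$, and its norm is $\|c\|=\sum_{v\in R}\max_i|c(v,i)|$.
The table of $\tau$ is $c_\tau(v,i)=\sum_{\tau(u)\le i}w(u,v)$.
If we define
\[
  \val(P,c)=F_w(\rho)+\sum_{v\in R}\bigl(2c(v,g(v))-w(U,v)\bigr) ,
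\]
then
\begin{equation}
\label{eq:val}
  F_w(\tau\oplus P)=F_w(\tau)+\val(P,c_\tau)
  \qquad\text{and}\qquad
  |\val(P,c)-\val(P,c')|\le2\|c-c'\| .
\end{equation}
So an approximation of $c_\tau$ is all that we need to choose a plan for $\tau$.
The next lemma describes such an approximation with fewer than $r$ bits.

\begin{lemma}
\label{lem:net}
In time $O^*(2^{15hn})$ one can list at most $2^{15hn}$ tables such that, for every ranking $\tau$ of $U$, some listed table $c$ satisfies $\|c-c_\tau\|\le D/4$.
\end{lemma}
\begin{proof}
Let $K=\lceil\log m\rceil$ and $J=\lceil K/2\rceil$.
For $j=0,\dots,J$, split $\{1,\dots,2^K\}$ into $2^j$ intervals of length $\ell_j=2^{K-j}$, the \emph{blocks of level $j$}.
We have $\ell_j\le2n/2^j$ and $\sqrt n/2\le\ell_J\le\sqrt{2n}$.
The binary expansion of $i\le m$ partitions $\{1,\dots,i\}$ into a set $\mathcal B(i)$ of blocks, at most one of each level, and fewer than $\ell_J$ remaining positions.

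Put $q_j=q/(j+1)^4$.
A \emph{sketch} is a sequence $(A_0,\dots,A_J)$, where $A_j$ is a set of at most $2q_jn$ pairs $(u,B)$ with $u\in U$ and $B$ a block of level $j$.
For every sketch we list the table
\begin{equation}
\label{eq:table}
  c(v,i)=\sum_{j=0}^J\ \frac1{q_j}\sum_{\substack{(u,B)\in A_j\\ B\in\mathcal B(i)}}w(u,v) .
\end{equation}
A set of size at most $M$ has at most $(eM/s)^s$ subsets of size at most $s$, for $0<s\le M$.
So the logarithm of the number of sketches is at most
\[
  \sum_{j=0}^J2q_jn\log\frac{e2^j}{2q_j}
  \le2qn\sum_{j\ge0}\frac{k+5(j+1)}{(j+1)^4}
  \le2qn\,(1.1k+6.1)\le15hn .
\]

It remains to find a suitable sketch for a given $\tau$.
For each $j$ and each $u\in U$ independently, put $(u,B)$ into $A_j$ with probability $q_j$, where $B$ is the block of level $j$ that contains $\tau(u)$.
By Chebyshev's inequality, $|A_j|>2q_jn$ has probability at most $1/(q_jn)$.
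As $q\ge n^{-1/4}$, the sequence fails to be a sketch with probability at most $(J+1)^5n^{-3/4}<1/2$.

For $v\in R$ and a block $B$ of level $j$, consider the error
\[
  \delta(v,B)=\sum_{\tau(u)\in B}w(u,v)\Bigl(\frac{\mathbf 1_{(u,B)\in A_j}}{q_j}-1\Bigr) .
\]
This is a sum of at most $\ell_j$ independent variables, each with mean $0$, second moment at most $q_j^{-1}$ and fourth moment at most $q_j^{-3}$.
Since $\ell_jq_j\ge n^{1/4}/(2(J+1)^4)\ge1$,
\[
  \E\,\delta(v,B)^4\le3\ell_j^2q_j^{-2}+\ell_jq_j^{-3}\le4\ell_j^2q_j^{-2} .
\]
For the maximum over the $2^j$ blocks of level $j$, Jensen's inequality gives
\[
  \E\max_B|\delta(v,B)|\le\bigl(2^j\cdot4\ell_j^2q_j^{-2}\bigr)^{1/4}
  \le2(j+1)^22^{-j/4}\sqrt{n/q} .
\]
These bounds sum over $j$ to less than $915\sqrt{n/q}$, because $\sum_j(j+1)^2x^j=(1+x)/(1-x)^3$.

For the table \eqref{eq:table}, the difference $c(v,i)-c_\tau(v,i)$ is within $\ell_J$ of $\sum_{B\in\mathcal B(i)}\delta(v,B)$, and this sum has at most one term of each level.
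Hence
\[
  \E\|c-c_\tau\|\le r\bigl(915\sqrt{n/q}+\sqrt{2n}\bigr)\le D/8 .
\]
By Markov's inequality, $\|c-c_\tau\|\le D/4$ with probability at least $1/2$.
So some outcome is a sketch and satisfies this bound.
\end{proof}

Choosing a position for each vertex of $R$ separately could lose order $r^2$ on the pairs inside $R$, which is far more than $D$.
But $R$ is small enough to be optimized exactly.

\begin{lemma}
\label{lem:plans}
In time $O^*(2^{15hn+r})$ one can compute a set $\mathcal P$ of at most $2^{15hn}$ plans with the following property.
If a ranking $\pi$ of $V$ induces the ranking $\tau$ on $U$, then $F_w(\tau\oplus P)\ge F_w(\pi)-D$ for some $P\in\mathcal P$.
\end{lemma}
\begin{proof}
For every table $c$ listed by Lemma~\ref{lem:net}, put into $\mathcal P$ one plan that maximizes $\val(\cdot,c)$.
To find it, use the states $(T,i)$ with $T\subseteq R$ and $0\le i\le m$.
A step from $(T,i)$ to $(T,i+1)$ has length $0$.
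For $v\in R\setminus T$, a step from $(T,i)$ to $(T\cup\{v\},i)$ has length $w(T,v)+2c(v,i)-w(U,v)$.
Plans $P$ correspond to paths from $(\emptyset,0)$ to $(R,m)$ of length $\val(P,c)$, so a best plan is found in $O^*(2^r)$ time.

Now write $\pi=\tau\oplus P^*$.
Take a listed table $c$ with $\|c-c_\tau\|\le D/4$, and let $P$ be the plan chosen for it.
By \eqref{eq:val},
\[
  \val(P,c_\tau)\ge\val(P,c)-D/2\ge\val(P^*,c)-D/2\ge\val(P^*,c_\tau)-D .
\]
Adding $F_w(\tau)$ to both ends proves the lemma.
\end{proof}

\section{Enumeration of the Good Sets}
\label{sec:enumeration}
We keep the notation of Section~\ref{sec:plans}.
Given $w$ and $\Delta\ge0$, the algorithm lists the $\Delta$-good sets in two phases.

The first phase computes the set $\mathcal P$ of Lemma~\ref{lem:plans}, and then, for every $S\subseteq U$,
\[
  G(S)=\max\{F_w(\tau\oplus P)\mid P\in\mathcal P,\ \tau\text{ a ranking of $U$ with prefix }S\} .
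\]
For a fixed plan $P=(\rho,g)$, give the step from $S\subseteq U$ to $S\cup\{u\}$ the length
\[
  w(S,u)+\sum_{v\in R,\ g(v)\le|S|}w(v,u)+\sum_{v\in R,\ g(v)>|S|}w(u,v) .
\]
The path from $\emptyset$ to $U$ that corresponds to $\tau$ then has length $F_w(\tau\oplus P)-F_w(\rho)$.
So one run of the dynamic program on the subsets of $U$ for each plan yields $G$.
Let $L=G(\emptyset)$, the best value met in this phase.
By Lemma~\ref{lem:plans},
\begin{equation}
\label{eq:approx}
  \opt(w)-D\le L\le\opt(w) .
\end{equation}

The second phase forms the families
\[
  \mathcal K=\{S\subseteq U\mid G(S)\ge L-\Delta-D\}
  \qquad\text{and}\qquad
  \mathcal F=\{S\cup T\mid S\in\mathcal K,\ T\subseteq R\} .
\]
It runs the dynamic program on $\mathcal F$ with the original step lengths.
It outputs each set that lies on a path whose length is within $\Delta$ of the longest.

\medskip

For correctness, let $\pi$ be a ranking of value at least $\opt(w)-\Delta$, and let $\tau$ be the ranking it induces on $U$.
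By Lemma~\ref{lem:plans} and \eqref{eq:approx}, some $P\in\mathcal P$ satisfies
\[
  F_w(\tau\oplus P)\ge\opt(w)-\Delta-D\ge L-\Delta-D .
\]
Thus every prefix of $\tau$ is in $\mathcal K$, and every prefix of $\pi$ is in $\mathcal F$.
So $\mathcal F$ contains the paths of all such rankings, including the optimal ones.
The output therefore consists exactly of the $\Delta$-good sets.

For the running time, recall that $16hn\le r\le n-r$.
The first phase takes time $O^*(2^{15hn}(2^r+2^{n-r}))$, which is $O^*(2^{(1-h)n})$.
By \eqref{eq:approx}, each $S\in\mathcal K$ has $G(S)\ge\opt(w)-\Delta-2D$, so it is the intersection of $U$ with a $(\Delta+2D)$-good set.
Hence $|\mathcal F|\le2^rN_w(\Delta+2D)$, and of course $|\mathcal F|\le2^n$.
With \eqref{eq:parameters} we obtain the following.

\begin{theorem}
\label{thm:enumeration}
Let $k$ be an integer with $9\le k\le\frac14\log n$, and let $h=k2^{-k}$.
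For every weighting $w$ and every $\Delta\ge0$, the algorithm finds an optimal ranking and lists all $\Delta$-good sets.
It is deterministic and takes time
\[
  O^*\Bigl(2^{(1-h)n}+\min\bigl\{2^n,\ 2^{17hn}\,N_w\bigl(\Delta+2^{19}k2^{-k/2}n^{3/2}\bigr)\bigr\}\Bigr) .
\]
\end{theorem}

For $\Delta=0$, keep the steps in $\mathcal F$ that lie on a longest path.
The paths that remain are exactly the optimal rankings.
Within the same time bound we can thus count them and find all their first vertices, and afterwards we can list them with polynomial delay.

The first phase alone needs no bound on $N_w$.
For a large constant $k$, inequalities \eqref{eq:parameters} and \eqref{eq:approx} give a worst-case result.

\begin{corol}
\label{cor:approx}
For every $\eta>0$ there is an $\varepsilon>0$ such that, for every weighting $w$, a ranking of value at least $\opt(w)-\eta n^{3/2}$ can be found in $O^*((2-\varepsilon)^n)$ time.
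\end{corol}

In a tournament $\opt(w)=\Omega(n^{3/2})$ by~\cite{Spencer71}, so the relative error is $O(\eta)$.
We now combine Theorems~\ref{thm:count} and~\ref{thm:enumeration}.

\begin{corol}
\label{cor:main}
For every $\gamma$ there are a constant $c_\gamma>0$ and a deterministic algorithm which, given $\sigma^2$ and a weighting, always returns an optimal ranking.
On every $(\gamma,\sigma)$-noisy weighting its expected running time is
\[
  O^*\bigl(2^{(1-c_\gamma\sigma^2/\log(2/\sigma))\,n}\bigr) .
\]
This remains true if an adversary, after seeing the random weights, changes them by at most $2^{-12}\gamma^2\sigma n^{3/2}$ in total absolute value.

In particular, there is an absolute constant $c>0$ with the following property.
If each arc of an arbitrary tournament is reversed independently with probability $p\in[n^{-1/5},1/2]$, then a minimum feedback arc set and all Slater winners of the resulting tournament can be found in expected time $O^*(2^{(1-cp/\log(1/p))n})$.
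\end{corol}
\begin{proof}
Let $\theta=2^{-30}\gamma^2\sigma$, and let $k\ge9$ be the least integer with $k2^{-k/2}\le\theta$.
By minimality, $k2^{-k/2}>\theta/\sqrt2$ and $k=O(\log(1/\theta))$.
So $h=(k2^{-k/2})^2/k$ satisfies
\[
  c_\gamma\sigma^2/\log(2/\sigma)\le h\le2^{-60}\gamma^4
\]
for a suitable $c_\gamma>0$.
Since $\sigma^2\ge n^{-1/5}$, we also have $2^{-k}=h/k\ge n^{-1/4}$.
We apply Theorem~\ref{thm:enumeration} with this $k$ and $\Delta=0$.

Let $t$, $\beta$ and $a$ be as in Section~\ref{sec:upperbound}.
Then $2^{19}k2^{-k/2}n^{3/2}\le t/2$.
Let $w$ be the random weighting and $\tilde w$ the weighting that the adversary hands over.
The values of any ranking under $w$ and $\tilde w$ differ by at most $t/4$, so $N_{\tilde w}(t/2)\le N_w(t)$.

If $w$ is not flat, the running time is $O^*(2^{(1-h)n}+2^{17hn}2^ne^{-\beta n})$.
This is $O^*(2^{(1-h)n})$, as $18h\le\beta$.
If $w$ is flat, the running time is $O^*(2^n)$, and by Theorem~\ref{thm:count} this happens with probability at most $6e^{-a}\le6\cdot2^{-hn}$.
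The expected time is therefore $O^*(2^{(1-h)n})$.
For tournaments, take $\gamma=1/4$ and $\sigma^2=4p(1-p)$.
\end{proof}

By Theorem~\ref{thm:enumeration}, the worst-case question now concerns only tournaments in which $2^{n-o(n)}$ sets are $o(n^{3/2})$-good.
Whether these can also be solved exactly in $O^*((2-\varepsilon)^n)$ time is left open.

\end{document}
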